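\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assu}{Assumption}
\newtheorem{exm}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\na}{\nabla}
\newcommand{\1}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A sharp dimension-free perturbation theorem for\\
logarithmic Sobolev inequalities out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

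\begin{document}
\maketitle

\begin{abstract}
Take an elliptic diffusion whose invariant measure $\mu_0$ satisfies a log-Sobolev inequality with constant $C_0$, and add a non-gradient field $b_1$ to its drift, the total drift being one-sided $L$-Lipschitz. Let $\varphi=-\na\cdot(b_1\mu_0)/\mu_0$. We show that the perturbed process has a steady state satisfying a log-Sobolev inequality as soon as $M=\ln\int e^{\lambda\varphi_+}\dd\mu_0$ is finite for some $\lambda>C_0/2$. The constant is at most $C_0\kappa^{C(M+\kappa)}$, where $\kappa=2+LC_0$ and $C$ depends only on $\lambda/C_0$. This removes from a theorem of Monmarch\'e and Wang the contraction at large distances, the Lipschitz condition on $\varphi$, the ergodicity assumption and the dependence on the dimension. The threshold $C_0/2$ is optimal, the one-sided Lipschitz condition cannot be dropped, and the bound is attained up to the value of $C$. We also prove a dimension-free result for the kinetic Langevin process, with no structural condition on the Lipschitz force.
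\end{abstract}

\section{Introduction}

\subsection{Overview}

For a probability measure $\mu$ on $\R^d$, write $\mu(f)=\int f\dd\mu$ and $\Ent_\mu(f)=\mu(f\ln f)-\mu(f)\ln\mu(f)$. The logarithmic Sobolev inequality (LSI) with constant $\CLS$ reads
\[
\forall f\in\mathcal C_c^\infty(\R^d),\qquad \Ent_\mu(f^2)\le 2\CLS\,\mu(|\na f|^2)\,.
\]
We study it when $\mu$ is the steady state of
\begin{equation}\label{eq:SDE}
\dd Z_t=b(Z_t)\dd t+\sigma\dd B_t\,,
\end{equation}
with a constant matrix $\sigma$. Out of equilibrium there is in general no formula for $\mu$. The perturbation lemmas of Holley and Stroock \cite{HS} and of Aida and Shigekawa \cite{AS}, which compare $\mu$ to a reference measure $\mu_0$ through bounds on $\ln(\mu/\mu_0)$, therefore do not apply directly. One would like a substitute whose hypotheses bear on the perturbation of the drift.

Monmarch\'e and Wang \cite{MW} obtained such a substitute. In the elliptic case, their Theorem~1 treats $b=b_0+b_1$, where both fields have bounded derivatives and the steady state $\mu_0$ of $b_0$ satisfies an LSI. It has three further hypotheses. First, the field $\tilde b=2\na\ln\mu_0-b$ contracts large distances:
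\begin{equation}\label{eq:contraction}
\bigl(\tilde b(x)-\tilde b(y)\bigr)\cdot(x-y)\le-\rho|x-y|^2\qquad\text{whenever }|x-y|\ge R\,.
\end{equation}
Second, the divergence of $b_1$ relative to $\mu_0$ is the sum of a bounded and a Lipschitz function. Third, the process is ergodic. The resulting constant depends on $d$. Their Theorem~2 is a kinetic version, for forces that are close to linear at large distances.

The later works that we know of also rest on a contraction property of the drift. Huang, Kopfer and Ren \cite{HKR} and Huang, Kopfer, Monmarch\'e and Ren \cite{HKMR} deduce the LSI from hyperboundedness, for elliptic and kinetic drifts that contract large distances. For gradient drifts of this type, Y.~Lu \cite{YLu} obtains constants that are uniform in time and depend only on $\rho$, $R$ and a curvature bound. J.~Lu \cite{JLu} treats weakly anharmonic chains, uniformly in their length. Contraction at large distances is much stronger than an LSI, and it does not tensorize: for $d$ independent double wells, $R$ is of order $\sqrt d$.

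We show that no contraction is needed, and we determine how large the perturbation may be and how much it costs. We do not estimate $\ln(\mu/\mu_0)$ pointwise. The proof has two steps.
\begin{itemize}
\item We show that the perturbed semigroup improves the integrability of positive and of negative powers with respect to $\mu_0$, although this measure is not invariant.
\item We transfer these two estimates to $\mu$ with a Harnack inequality. The first gives a defective LSI and the second a Poincar\'e inequality.
\end{itemize}

The first step follows the computation of Gross \cite{Gross} and its reverse form, due to Borell \cite{Borell}. Hino \cite{Hino} used an LSI and the exponential integrability of a drift in a similar way to construct invariant measures. The second step uses the Harnack inequality of F.-Y.~Wang \cite{Wang97}, as do \cite{MW,HKR,HKMR,YLu}. The transport inequality of a reference measure is also the source of a defective LSI in \cite{YLu}. Our tightening is a quantitative form of the uniform positivity argument of Aida \cite{Aida}.

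The statements occupy the rest of this section. The upper bounds are proved in Section~\ref{sec:proofs} and the lower bounds in Section~\ref{sec:optimal}. Appendix~\ref{sec:harnack} recalls the kinetic Harnack inequality. Throughout, $P_t$ is the semigroup of \eqref{eq:SDE}, $\nu P_t$ is the law of $Z_t$ when $Z_0\sim\nu$, and $\cH(\nu|\mu)=\int\ln(\dd\nu/\dd\mu)\dd\nu$ is the relative entropy.

\subsection{Perturbation: the elliptic case}

\begin{assu}\label{assu:L}
The drift $b$ is $\mathcal C^1$ and, for some $L\ge0$,
\[
\forall x,y\in\R^d,\qquad \bigl(b(x)-b(y)\bigr)\cdot(x-y)\le L|x-y|^2\,.
\]
\end{assu}

Under this assumption the process does not explode.

\begin{thm}\label{thm:elliptic}
Let $\sigma=\sqrt2\,\mathrm{Id}$, and let $b=b_0+b_1$ satisfy Assumption~\ref{assu:L}, with $b_0,b_1\in\mathcal C^1(\R^d,\R^d)$. Let $\mu_0$ be a positive $\mathcal C^2$ probability density which solves $\Delta\mu_0=\na\cdot(b_0\mu_0)$ and satisfies an LSI with constant $C_0$. Set
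\[
\varphi=-\na\cdot b_1-b_1\cdot\na\ln\mu_0\,,
\]
and let $\Phi$ be either $\varphi_+=\max(\varphi,0)$ or $|b_1|^2$. Assume that
\begin{equation}\label{eq:M}
M:=\ln\int_{\R^d}e^{\lambda\Phi}\dd\mu_0<\infty\qquad\text{for some }\lambda>\frac{C_0}2\,.
\end{equation}
Then \eqref{eq:SDE} has a unique invariant probability measure $\mu$, and $\mu$ satisfies an LSI with
\begin{equation}\label{eq:bound}
\CLS\le C_0\,\kappa^{C(M+\kappa)}\,,\qquad\kappa=2+LC_0\,,
\end{equation}
where $C$ is explicit and depends only on $\lambda/C_0$.
\end{thm}

The choice $\Phi=|b_1|^2$ gives a non-reversible counterpart of the Aida--Shigekawa lemma. The choice $\Phi=\varphi_+$ extends the theorem of Monmarch\'e and Wang.

\begin{rem}\label{rem:MW}
Suppose, as in \cite[Theorem~1]{MW}, that $b_0$ and $b_1$ have bounded derivatives and that $\varphi$ is the sum of an $M^\varphi$-bounded and an $L^\varphi$-Lipschitz function.\footnote{The term $b_1\cdot\na\ln\mu_0$ is printed with the opposite sign in \cite{MW}. Our sign is the one given by the equation of the relative density. As $\na\cdot b_1$ is bounded there, $\varphi$ grows at most linearly under either convention, so that \eqref{eq:M} holds in both cases.} Then Assumption~\ref{assu:L} holds, $\mu_0(\varphi)=0$, and Herbst's bound gives, for every $\lambda>0$,
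\begin{equation}\label{eq:herbst}
M\le\ln2+2\lambda M^\varphi+\tfrac12C_0(\lambda L^\varphi)^2\,.
\end{equation}
Their conclusion thus holds without \eqref{eq:contraction} and without assuming ergodicity, with a constant that depends only on $C_0$, $L$, $M^\varphi$ and $L^\varphi$. Note that our $L$ refers to $b$, whereas theirs refers to $\tilde b$.

Much larger perturbations are allowed. Since $e^{a|x|^2}$ is $\mu_0$-integrable for $a<1/(2C_0)$, see \cite[Section~5.4]{BGL}, condition \eqref{eq:M} holds whenever
\[
\limsup_{|x|\to\infty}\frac{\varphi(x)}{|x|^2}<\frac1{C_0^2}\qquad\text{or}\qquad\limsup_{|x|\to\infty}\frac{|b_1(x)|}{|x|}<\frac1{C_0}\,.
\]
\end{rem}

\begin{exm}
Let $b_0=-\na U$, where $\na^2U$ is bounded below and $\mu_0\propto e^{-U}$ satisfies an LSI, both uniformly in $d$. Let $|b_1|$ and the operator norm of $\na b_1$ be bounded by a constant $A$, as for a smooth bounded driving force that involves a fixed number of sites. Then $\mu$ satisfies an LSI uniformly in $d$, however large $A$ is. This applies to $U(x)=\sum_i(x_i^2-1)^2$. For this potential, the points $\pm(1,\dots,1)$ show that \eqref{eq:contraction}, whether for $b$ or for $\tilde b$, forces $R\ge2\sqrt d$ or $\rho\le A/\sqrt d$.
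\end{exm}

\subsection{Perturbation: the kinetic case}

Given $\gamma>0$, $U\in\mathcal C^2(\R^d)$ and $G\in\mathcal C^1(\R^{2d},\R^d)$, let $Z=(X,V)$ solve
\begin{equation}\label{eq:kinetic}
\dd X_t=V_t\dd t\,,\qquad \dd V_t=F(X_t,V_t)\dd t-\gamma V_t\dd t+\sqrt{2\gamma}\dd B_t\,,
\end{equation}
with the force $F(x,v)=-\na U(x)+G(x,v)$.

\begin{thm}\label{thm:kinetic}
Assume that $F$ is $L_F$-Lipschitz, and that $e^{-U}$ is proportional to a probability density satisfying an LSI with constant $C_0$. Set
\[
\mu_0\propto e^{-U(x)-|v|^2/2}\,,\qquad\varphi(x,v)=-\na_v\cdot G(x,v)+G(x,v)\cdot v\,.
\]
There are explicit $\lambda,C>0$, depending only on $C_0$, $L_F$ and $\gamma$, with the following property. If $M:=\ln\mu_0(e^{\lambda\varphi_+})$ is finite, then \eqref{eq:kinetic} has a unique invariant probability measure $\mu$, and $\mu$ satisfies an LSI with $\CLS\le e^{C(1+M)}$. Moreover, for every initial law $\nu$ and every $t\ge0$,
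\begin{equation}\label{eq:decay}
\cH(\nu P_t|\mu)\le2\exp\bigl(-e^{-C(1+M)}t\bigr)\,\cH(\nu|\mu)\,.
\end{equation}
\end{thm}

\begin{rem}
In \cite[Theorem~2]{MW}, the force is a linear map plus a term with a small Lipschitz constant at large distances, and $\varphi$ is Lipschitz. Remark~1 of that paper points out these two restrictions. Theorem~\ref{thm:kinetic} lifts both. In particular, if $\varphi$ is the sum of a bounded and a Lipschitz function, then \eqref{eq:herbst} holds with $\max(1,C_0)$ in place of $C_0$.
\end{rem}

\subsection{Optimality}

\begin{thm}\label{thm:optimal}
Let $\sigma=\sqrt2\,\mathrm{Id}$ and $b_0(x)=-x$, so that $\mu_0$ is the standard Gaussian measure and $C_0=1$.
\begin{enumerate}
\item For $d=1$, there is a smooth Lipschitz drift $b$ such that $\mu_0(e^{\Phi/2})<\infty$ for both choices of $\Phi$, and whose invariant measure satisfies no LSI.
\item For $d=1$, there is a smooth drift $b$ such that $\mu_0(e^{\lambda\varphi_+})<\infty$ for all $\lambda>0$, and whose invariant measure satisfies no LSI.
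\item Let $d\ge2$ and $\lambda>1/2$. There are $c,L_0>0$, depending only on $\lambda$, such that for all $L\ge L_0$ and $M_0>0$ one can find a smooth $L$-Lipschitz drift $b$ with $\ln\mu_0(e^{\lambda\varphi_+})\le M_0$, whose invariant measure has optimal constant
\[
\CLS\ge L^{c(M_0+L)}\,.
\]
\end{enumerate}
\end{thm}

The range of $\lambda$ in Theorem~\ref{thm:elliptic} is therefore exact, and Assumption~\ref{assu:L} cannot be dropped. For large $\kappa$, the worst value of $\ln(\CLS/C_0)$ is of order $(M+\kappa)\ln\kappa$, uniformly over $M>0$ and $d\ge2$. The factor $\kappa^{c\kappa}$ persists for arbitrarily small $M$, although $\mu=\mu_0$ when $\varphi=0$. We do not claim that \eqref{eq:bound} is optimal for $\Phi=|b_1|^2$, nor that the value of $\lambda$ in Theorem~\ref{thm:kinetic} is.

\section{Proofs}\label{sec:proofs}

For $r>0$ we write $\|f\|_r=\mu_0(|f|^r)^{1/r}$. We use the variational formula $\cH(\nu|\mu)=\sup_g\{\nu(g)-\ln\mu(e^g)\}$ and the following known results.

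Under Assumption~\ref{assu:L}, each transition law $P_t(x,\cdot)$ satisfies an LSI, hence also a Poincar\'e inequality, with constant
\begin{equation}\label{eq:local}
c_t=|\sigma|^2\int_0^te^{2Ls}\dd s\,,
\end{equation}
where $|\sigma|$ is the operator norm. The matrix $\sigma$ may be degenerate; see for instance \cite[Theorem~2.1]{HKR}. If $\sigma=\sqrt2\,\mathrm{Id}$, Wang's Harnack inequality \cite{Wang97,WangBook} gives, for bounded $f\ge0$,
\begin{equation}\label{eq:harnack}
\forall x,y,\qquad\bigl(P_1f(x)\bigr)^2\le e^{\Lambda|x-y|^2}P_1(f^2)(y)\,,
\end{equation}
with $\Lambda=L/(1-e^{-2L})\le L+1/2$. Finally, an LSI for $\mu_0$ with constant $C_0$ implies $\mathcal W_2^2(\nu,\mu_0)\le2C_0\cH(\nu|\mu_0)$, where $\mathcal W_2$ is the Wasserstein distance \cite{OV,BobGL}. By the triangle inequality,
\begin{equation}\label{eq:T2}
\mathcal W_2^2(\nu,\nu')\le4C_0\bigl(\cH(\nu|\mu_0)+\cH(\nu'|\mu_0)\bigr)\,.
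\end{equation}
Taking $\nu'=\mu_0(\cdot\,|D)$ for a Borel set $D$ and optimizing over $\nu$ gives
\begin{equation}\label{eq:conc}
\int\exp\Bigl(\frac{\operatorname{dist}(x,D)^2}{4C_0}\Bigr)\mu_0(\dd x)\le\frac1{\mu_0(D)}\,.
\end{equation}

\subsection{From the reference measure to the steady state}

Theorems~\ref{thm:elliptic} and~\ref{thm:kinetic} both follow from the next criterion.

\begin{prop}\label{prop:transfer}
Suppose that Assumption~\ref{assu:L} holds, and that \eqref{eq:harnack} holds for some $\Lambda>0$. Let $\mu_0$ be a probability density satisfying an LSI with constant $C_0$. Take $K\ge\max(1,\Lambda C_0)$ and $s=1/(4K)$. Assume that there are $T>0$, $p\ge2$, $m\ge1$ and $m'\ge0$ such that, for all integers $n\ge0$ and all bounded Borel $f\ge0$,
\begin{align}
\|P_{nT}f\|_{2^np}&\le e^{m}\|f\|_p\,,\label{eq:forward}\\
\|1/P_{nT}f\|_{2^ns}&\le e^{m'}\|1/f\|_s\,.\label{eq:reverse}
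\end{align}
Then $(P_t)$ has a unique invariant probability measure $\mu$. We have $\mu\ll\mu_0$, and $\mu$ satisfies an LSI with
\begin{equation}\label{eq:explicit}
\CLS\le2\beta\,e^{m'+9K}c_{nT+1}\,,\qquad\text{where }\beta=24Kpm\,,\quad n=\lceil2\log_2\beta\rceil\,.
\end{equation}
\end{prop}

We use \eqref{eq:forward} in a dual form, which is valid for any reference measure $\mu_0$.

\begin{lem}\label{lem:dual}
Let $Q$ be a Markov kernel with $\|Qf\|_q\le e^m\|f\|_p$ for all bounded $f\ge0$. Then, for every probability measure $\nu$ and every Markov kernel $\Pi$,
\[
\cH(\nu\Pi|\mu_0)\le p\int\cH\bigl(\Pi(x,\cdot)\big|Q(x,\cdot)\bigr)\nu(\dd x)+\frac pq\cH(\nu|\mu_0)+pm\,.
\]
\end{lem}

\begin{proof}
Call $I$ the integral on the right. For bounded $g$, two applications of the variational formula give
\[
\frac1p\nu\Pi(g)\le I+\nu\bigl(\ln Qe^{g/p}\bigr)\le I+\frac1q\cH(\nu|\mu_0)+\ln\|Qe^{g/p}\|_q\,.
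\]
The last term is at most $m+p^{-1}\ln\mu_0(e^g)$. It remains to optimize over $g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
\emph{Step 1: the invariant measure.} By \eqref{eq:forward}, the measures $\mu_0P_{kT}$, $k\ge0$, have densities bounded in $L^{p/(p-1)}(\mu_0)$. A weak limit point of their Ces\`aro means is a $P_T$-invariant probability measure $\mu$ such that
\begin{equation}\label{eq:domination}
\mu(f)\le e^m\|f\|_p\qquad\text{for all }f\ge0\,.
\end{equation}
By \eqref{eq:harnack}, for each $t\ge1$ the laws $P_t(x,\cdot)$ are mutually equivalent. So all $P_T$-invariant probability measures are equivalent. If there were two, the positive and negative parts of their difference would be invariant and mutually singular. Hence $\mu$ is the only one. As $\mu P_t$ is $P_T$-invariant, $\mu P_t=\mu$ for all $t$.

Apply Lemma~\ref{lem:dual} with initial measure $\mu_0$ and constant kernels $Q(x,\cdot)=\mu$ and $\Pi(x,\cdot)=\nu$. By \eqref{eq:domination}, this gives
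\begin{equation}\label{eq:entcomp}
\cH(\nu|\mu_0)\le p\,\cH(\nu|\mu)+pm\qquad\text{for all }\nu\,.
\end{equation}

\emph{Step 2: a defective LSI.} Fix $n$ as in \eqref{eq:explicit}, and write $P=P_{nT+1}$ and $c=c_{nT+1}$. Let $f_2>0$ be smooth and constant outside a compact set, with $\mu(f_2)=1$. Put
\[
f_1=P_1f_2\,,\qquad f_0=P_{nT}f_1\,,\qquad h_i=\Ent_\mu(f_i)\,,
\]
so that $h_0\le h_1\le h_2$.

Jensen's inequality for the probability measure $f_2(y)P_1(x,\dd y)/f_1(x)$, applied to the function $f_2^{-1/2}$, gives
\[
2f_1\ln f_1-P_1(f_2\ln f_2)\le2f_1\ln P_1\sqrt{f_2}\,.
\]
By \eqref{eq:harnack}, $2\ln P_1\sqrt{f_2}(x)\le\ln f_1(y)+\Lambda|x-y|^2$. Integrate this against an optimal coupling of $f_1\mu$ and $\mu$. Since $\mu(\ln f_1)\le0$, we obtain from \eqref{eq:T2} that
\begin{equation}\label{eq:h1}
2h_1-h_2\le\Lambda\mathcal W_2^2(f_1\mu,\mu)\le4K\bigl(\cH(f_1\mu|\mu_0)+\cH(\mu|\mu_0)\bigr)\,.
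\end{equation}

Next, apply Lemma~\ref{lem:dual} with $Q=P_{nT}$, $\nu=f_0\mu$ and $\Pi(x,\dd y)=f_1(y)Q(x,\dd y)/f_0(x)$. By invariance of $\mu$, we have $\nu\Pi=f_1\mu$, and the integral in the lemma equals $h_1-h_0$. Together with \eqref{eq:entcomp}, this yields
\[
\cH(f_1\mu|\mu_0)\le p(h_1-h_0)+2^{-n}p(h_0+m)+pm\,,\qquad\cH(\mu|\mu_0)\le pm\,.
\]
Insert these bounds in \eqref{eq:h1}. As $2^n\ge\beta^2\ge8Kp$,
\[
h_2=2(h_2-h_1)+(2h_1-h_2)\le4Kp(h_2-h_0)+\tfrac12h_2+12Kpm\,.
\]
Moreover, by \eqref{eq:local},
\[
h_2-h_0=\int\Ent_{P(x,\cdot)}(f_2)\,\mu(\dd x)\le2c\,\mu\bigl(|\na\sqrt{f_2}|^2\bigr)\,.
\]
Let $g$ be smooth and constant outside a compact set. Taking $f_2$ proportional to $g^2+\varepsilon$ and letting $\varepsilon\to0$, we conclude that
\begin{equation}\label{eq:defective}
\Ent_\mu(g^2)\le\beta c\,\mu(|\na g|^2)+\beta\,\mu(g^2)\,.
\end{equation}

\emph{Step 3: a lower bound on transition probabilities.} Set $J=e^{m'+9K}$. We claim that
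\begin{equation}\label{eq:positivity}
\mu_0P_1(A)\ge\tfrac12\quad\Longrightarrow\quad\mu\bigl(P\1_A<1/J\bigr)\le e^{-4\beta}\,.
\end{equation}
Indeed, the set $D=\{P_1\1_A\ge1/4\}$ has $\mu_0(D)\ge1/3$, and \eqref{eq:harnack} gives $P_1\1_A\ge\frac1{16}e^{-\Lambda\operatorname{dist}(\cdot,D)^2}$. Since $s\Lambda\le1/(4C_0)$, \eqref{eq:conc} shows that $\|1/P_1\1_A\|_s\le16\cdot3^{4K}$. By \eqref{eq:reverse},
\[
\|1/P\1_A\|_{2^ns}\le16\cdot3^{4K}e^{m'}\le J/e\,.
\]
Markov's inequality gives $\mu_0(P\1_A<1/J)\le e^{-2^ns}$. By \eqref{eq:domination}, the $\mu$-measure of the same set is at most $\exp(m-\beta^2s/p)=\exp(m-6m\beta)$, which proves \eqref{eq:positivity}.

\emph{Step 4: tightening.} Let $f\in\mathcal C_c^\infty$, let $\ell$ be a median of $f$ under $\mu_0P_1$, and put $g=f-\ell$. By \eqref{eq:positivity}, outside a set $E$ with $\mu(E)\le2e^{-4\beta}$, both $P\1_{\{g\le0\}}$ and $P\1_{\{g\ge0\}}$ are at least $1/J$. At such points, the Cauchy--Schwarz inequality gives
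\[
(Pg)^2\le\max(Pg_+,Pg_-)^2\le(1-1/J)P(g^2)\,.
\]
Hence $P(g^2)\le J\bigl(P(g^2)-(Pg)^2\bigr)\le Jc\,P(|\na f|^2)$ outside $E$.

On $E$, the variational formula, the bound $\mu(e^{4\beta\1_E})\le3$ and \eqref{eq:defective} give
\[
4\beta\int_EP(g^2)\dd\mu\le\Ent_\mu\bigl(P(g^2)\bigr)+\mu(g^2)\ln3\le\beta c\,\mu(|\na f|^2)+2\beta\,\mu(g^2)\,,
\]
because $P$ decreases $\Ent_\mu$. Adding the two contributions to $\mu(g^2)=\mu(P(g^2))$, we get
\[
\Var_\mu(f)\le\mu(g^2)\le3Jc\,\mu(|\na f|^2)\,.
\]
Rothaus' lemma \cite[Lemma~5.1.4]{BGL} states that $\Ent_\mu(f^2)\le\Ent_\mu\bigl((f-\mu(f))^2\bigr)+2\Var_\mu(f)$. With \eqref{eq:defective}, it gives
\[
\Ent_\mu(f^2)\le\bigl(\beta+3J(\beta+2)\bigr)c\,\mu(|\na f|^2)\le4\beta Jc\,\mu(|\na f|^2)\,.\qedhere
\]
\end{proof}

\subsection{The elliptic case}

Replacing $Z_t$ by $Z_{C_0t}/\sqrt{C_0}$ changes $(C_0,L,\lambda,M,\CLS)$ into $(1,LC_0,\lambda/C_0,M,\CLS/C_0)$. We may therefore assume that $C_0=1$. Let $j=1$ if $\Phi=\varphi_+$ and $j=2$ if $\Phi=|b_1|^2$, and set
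\[
a=\frac1j\Bigl(2-\frac1\lambda\Bigr)>0\,,\qquad p=\frac4a>2j\,.
\]

\begin{lem}\label{lem:gross}
Under the conditions of Theorem~\ref{thm:elliptic} with $C_0=1$, for all $t\ge0$, $s>0$ and bounded Borel $f\ge0$,
\[
\|P_tf\|_{p(1+e^{at})/2}\le e^M\|f\|_p\,,\qquad\|1/P_tf\|_{se^{at}}\le\Bigl(1+\frac2{as}\Bigr)^M\|1/f\|_s\,.
\]
\end{lem}

\begin{proof}
Let $r=r_t$ solve $\dot r=ar-2$, with $r_0=p$ or $r_0=-s$. In the first case $r_t=p(1+e^{at})/2$, and in the second $r_t\le-se^{at}$. In both cases $(r-j)/r>0$.

We first work in a ball, to justify the integrations by parts. Let $f$ be smooth with values in $[\varepsilon,1]$, where $\varepsilon>0$, and equal to a constant $k$ outside a compact set. We take $k=\varepsilon$ if $r>0$ and $k=1$ if $r<0$. Let $D$ be an open ball containing this compact set, and let $\cL=\Delta+b\cdot\na$. Let $u_t$ solve $\partial_tu=\cL u$ in $D$, with $u_0=f$ and $u_t=k$ outside $D$. By Schauder theory $u$ is $\mathcal C^{1,2}$ up to the boundary, and $\varepsilon\le u\le1$.

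Put $g=u^{r/2}$. The function $g^2-k^r$ is nonnegative in $D$ and vanishes on $\partial D$, so its outer normal derivative is nonpositive. Green's formula and the equation for $\mu_0$ give
\[
\int_D(\Delta+b_0\cdot\na)(g^2)\dd\mu_0=\int_{\partial D}\partial_{\mathbf n}(g^2)\,\mu_0\le0\,.
\]
Since $\cL(u^r)=ru^{r-1}\cL u+4\frac{r-1}r|\na g|^2$ in $D$, it follows that
\[
\mu_0(ru^{r-1}\partial_tu)\le-4\,\frac{r-1}r\,\mu_0(|\na g|^2)+\mu_0\bigl(b_1\cdot\na(g^2)\bigr)\,.
\]
The last term equals $\mu_0(\varphi(g^2-k^r))$, which is at most $\mu_0(\varphi_+g^2)$. It is also at most $2\mu_0(|\na g|^2)+\frac12\mu_0(|b_1|^2g^2)$. For either choice of $\Phi$, therefore,
\[
\mu_0(ru^{r-1}\partial_tu)\le\frac1j\Bigl(-4\,\frac{r-j}r\,\mu_0(|\na g|^2)+\mu_0(\Phi g^2)\Bigr)\,.
\]
Now use the LSI for $\mu_0$ and the bound $\lambda\mu_0(\Phi g^2)\le\Ent_{\mu_0}(g^2)+M\mu_0(g^2)$. As $j\lambda\ge1/2$, we get
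\[
\mu_0(ru^{r-1}\partial_tu)\le-\frac{ar-2}r\Ent_{\mu_0}(g^2)+2M\mu_0(g^2)\,.
\]
Consequently
\[
\frac{\dd}{\dd t}\Bigl(\frac1{|r|}\ln\mu_0(u^r)\Bigr)=\frac{(\dot r/r)\Ent_{\mu_0}(g^2)+\mu_0(ru^{r-1}\partial_tu)}{|r|\,\mu_0(g^2)}\le\frac{2M}{|r|}\,.
\]
If $r_0=p$, then $\int_0^\infty2\dd t/r_t\le\int_0^\infty ae^{-at}\dd t=1$. If $r_0=-s$, then
\[
\int_0^\infty\frac{2\dd t}{|r_t|}=\int_s^\infty\frac{2\dd q}{q(aq+2)}=\ln\Bigl(1+\frac2{as}\Bigr)\,.
\]

This proves both inequalities with $u_t$ in place of $P_tf$. As $D$ increases to $\R^d$, $u_t\to P_tf$ pointwise, because the process does not explode. The inequalities are stable under pointwise limits of $[\varepsilon,1]$-valued functions, so they extend to all Borel functions of this kind. We conclude by homogeneity and by letting $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
By Lemma~\ref{lem:gross}, Proposition~\ref{prop:transfer} applies with
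\[
K=\kappa\,,\qquad T=\frac{\ln4}a\,,\qquad m=1+M\,,\qquad m'=M\ln\Bigl(1+\frac{8\kappa}a\Bigr)\,.
\]
Here $c_t\le e^{2\kappa t}$, and both $nT+1$ and $\ln(2\beta)$ are at most $C\ln(\kappa(1+M))$, with $C$ depending only on $a$. Thus \eqref{eq:explicit} gives
\[
\ln\CLS\le C\bigl(M\ln\kappa+\kappa\ln\kappa+\kappa\ln(1+M)\bigr)\,.
\]
Finally, $\kappa\ln(1+M)\le\kappa\ln(\kappa+M)\le\kappa\ln\kappa+M$, and \eqref{eq:bound} follows.
\end{proof}

\subsection{The kinetic case}

The dissipation now involves only $\na_v$, so the computation of Lemma~\ref{lem:gross} gains no integrability. We show instead that little integrability is lost in one unit of time, and we recover more than this loss from the Harnack inequality. The first point is a version of Cruzeiro's estimate for flows \cite{Cruzeiro}.

\begin{lem}\label{lem:flow}
In the setting of Theorem~\ref{thm:kinetic}, let $\lambda>0$ be any number such that $M=\ln\mu_0(e^{\lambda\varphi_+})$ is finite. Then $\mu_0(P_1f)\le e^M\|f\|_{e^{1/\lambda}}$ for all bounded Borel $f\ge0$.
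\end{lem}

\begin{proof}
Let $S_t$ be the flow of the $\mathcal C^1$ Lipschitz field $b_1(x,v)=(v,F(x,v))$. A direct computation gives $-\na\cdot b_1-b_1\cdot\na\ln\mu_0=\varphi$. Let $\nu$ have a bounded density with compact support, and let $\nu_t$ be its image by $S_t$. By the Jacobian formula and the variational formula,
\[
\frac{\dd}{\dd t}\cH(\nu_t|\mu_0)=\nu_t(\varphi)\le\frac{\cH(\nu_t|\mu_0)+M}\lambda\,.
\]
Hence $\cH(\nu_t|\mu_0)+M\le e^{t/\lambda}(\cH(\nu|\mu_0)+M)$. For bounded $g$, taking suprema over such $\nu$,
\[
\ln\mu_0(e^{g\circ S_t})=\sup_\nu\{\nu_t(g)-\cH(\nu|\mu_0)\}\le e^{-t/\lambda}\ln\mu_0\bigl(\exp(e^{t/\lambda}g)\bigr)+(1-e^{-t/\lambda})M\,.
\]
In other words, for $r\ge1$ and $r'=re^{t/\lambda}$,
\begin{equation}\label{eq:flow}
\|f\circ S_t\|_r\le e^{M(1/r-1/r')}\|f\|_{r'}\,.
\end{equation}

The rest of the dynamics is an Ornstein--Uhlenbeck process in $v$. It preserves $\mu_0$, so its semigroup contracts every $L^r(\mu_0)$ with $r\ge1$. Let $P^{(k)}$ be the kernel obtained by alternating $k$ times this process and the flow, each for a time $1/k$. The exponents in \eqref{eq:flow} telescope, so that $\|P^{(k)}f\|_1\le e^M\|f\|_{e^{1/\lambda}}$. Both drifts are Lipschitz and the noise is additive, so this splitting scheme converges in law to the solution of \eqref{eq:kinetic}. The lemma follows for bounded continuous $f$, and then for Borel $f$ by bounded pointwise limits.
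\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kinetic}]
Replacing $C_0$ by $\max(1,C_0)$, we may assume by tensorization that $\mu_0$ satisfies an LSI with constant $C_0$. Assumption~\ref{assu:L} holds with $L=1+\gamma+L_F$. By Lemma~\ref{lem:harnack}, \eqref{eq:harnack} holds with a constant $\Lambda$ that depends only on $L_F$ and $\gamma$.

We recall a theorem of Bobkov, Gentil and Ledoux \cite[Theorem~2.1]{BobGL}. If a probability density $\pi$ satisfies an LSI with constant $C_\pi$, then for bounded measurable $g$ and $r,t>0$,
\[
\|e^{Q_tg}\|_{L^{r+t/C_\pi}(\pi)}\le\|e^g\|_{L^r(\pi)}\,,\qquad Q_tg(z)=\inf_{z'}\Bigl\{g(z')+\frac{|z-z'|^2}{2t}\Bigr\}\,.
\]
Inequality \eqref{eq:harnack} says that $\ln P_1f\le Q_{1/\Lambda}\bigl(\frac12\ln P_1(f^2)\bigr)$. Therefore, first for bounded $f$ with $\inf f>0$ and then for all bounded $f\ge0$,
\begin{equation}\label{eq:gain}
\|P_1f\|_{L^{2+1/(\Lambda C_\pi)}(\pi)}\le\pi\bigl(P_1(f^2)\bigr)^{1/2}\,.
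\end{equation}
Choose
\[
\theta=\Bigl(1+\frac1{2\Lambda C_0}\Bigr)^{1/2},\qquad\lambda=\frac1{\ln\theta}\,,\qquad p=2\theta\,.
\]
Then \eqref{eq:gain} with $\pi=\mu_0$ and Lemma~\ref{lem:flow} give $\|P_1f\|_{\theta p}\le e^{M/2}\|f\|_p$. By Jensen's inequality, $(P_1f)^\alpha\le P_1(f^\alpha)$ for $\alpha\ge1$ and for $\alpha<0$. Taking $\alpha=\pm r/p$, we deduce that
\[
\|P_1f\|_{\theta r}\le e^{Mp/(2r)}\|f\|_r\quad(r\ge p)\,,\qquad\|1/P_1f\|_{\theta r}\le e^{Mp/(2r)}\|1/f\|_r\quad(r>0)\,.
\]
When these bounds are iterated, the exponents form a geometric series. So \eqref{eq:forward} and \eqref{eq:reverse} hold with $K=\max(1,\Lambda C_0)$ and
\[
T=\Bigl\lceil\frac{\ln2}{\ln\theta}\Bigr\rceil\,,\qquad m=1+\frac{\theta M}{2(\theta-1)}\,,\qquad m'=\frac{2Kp\,\theta M}{\theta-1}\,.
\]
Proposition~\ref{prop:transfer} provides $\mu$ and the bound $\CLS\le e^{C(1+M)}$.

Finally, take $\pi=\mu$ in \eqref{eq:gain}. Its right-hand side is then $\|f\|_{L^2(\mu)}$. Lemma~\ref{lem:dual}, with reference measure $\mu$ and $\Pi=Q=P_1$, gives
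\[
\cH(\nu P_1|\mu)\le\Bigl(1+\frac1{2\Lambda\CLS}\Bigr)^{-1}\cH(\nu|\mu)\,.
\]
As $\cH(\nu P_t|\mu)$ is nonincreasing in $t$, \eqref{eq:decay} follows after increasing $C$.
\end{proof}

\section{Lower bounds}\label{sec:optimal}

We now prove Theorem~\ref{thm:optimal}. In its setting $b_1(x)=b(x)+x$ and $\varphi=-\na\cdot b_1+x\cdot b_1$. We use the LSI in the form
\begin{equation}\label{eq:HI}
2\,\cH(\nu|\mu)\le\CLS\,\mathcal I(\nu|\mu)\,,\qquad\mathcal I(\nu|\mu)=\int\Bigl|\na\ln\frac{\dd\nu}{\dd\mu}\Bigr|^2\dd\nu\,.
\end{equation}
An example in some dimension gives one in every higher dimension, by adding independent Ornstein--Uhlenbeck coordinates.

\subsection{One-dimensional examples}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}, parts 1 and 2]
For part 1, take $b(x)=-x/\sqrt{1+x^2}$. Then $\varphi=x^2-|x|+O(1)$ and $b_1^2=x^2-2|x|+O(1)$, so $\mu_0(e^{\Phi/2})<\infty$. The invariant density is proportional to $e^{-\sqrt{1+x^2}}$. Its tails are not sub-Gaussian, which rules out an LSI.

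For part 2, let $\eta\ge0$ be smooth, nonzero and supported in $[1,2]$. Put $k(x)=\sum_{n\ge1}n\,\eta(10^{-n}|x|)$ and $b=-V'$, where $V(0)=0$ and $V'(x)=x(1+k(x))$. Then
\[
\varphi=(1-x^2)k+xk'\le C\ln(2+|x|)\,,
\]
so $\varphi_+$ has all exponential moments. On $[3\cdot10^n,3\cdot10^n+1]$ we have $V\ge cn100^n$ and $V'(x)=x$. Let $\nu_n$ be the translate to this interval of a fixed smooth density supported in $[0,1]$. For $\mu\propto e^{-V}$ we get $\cH(\nu_n|\mu)\ge cn100^n-C$ and $\mathcal I(\nu_n|\mu)\le C100^n$. So \eqref{eq:HI} fails for every constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}, part 3, when $M_0\ge2\lambda L$]
Let $N=M_0/(2\lambda)\ge L$, and take $b_1=u'$ with
\[
u(x)=\frac N2\ln\Bigl(1+\frac{(L-1)x^2}N\Bigr)\,.
\]
Then $|u''|\le L-1$ and $xu'\le N$. So $b$ is $L$-Lipschitz and $\lambda\varphi\le\lambda(L+N)\le M_0$.

The invariant density is proportional to $e^{u-x^2/2}$. This function is at most $2^{N/2}$ for $|x|\le1$, and at least $L^{N/2}e^{-2N}$ for $\sqrt N\le|x|\le2\sqrt N$. The Poincar\'e inequality, applied to $x\mapsto\max(-1,\min(x,1))$, gives $\CLS\ge(L/2)^{N/2}e^{-2N}$. For large $L$ this is at least $L^{N/4}$, and $N\ge(M_0+L)/(2\lambda+1)$.
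\end{proof}

\subsection{A non-reversible example in the plane}

When $M_0<2\lambda L$, we need an example with $\CLS\ge L^{cL}$ and $M$ arbitrarily small. We build a potential which is almost flat along an arc of one of its level curves. A current tangent to the level curves keeps the drift pointing inwards. We write $\na^\perp=(-\partial_2,\partial_1)$. The constants $c$, $C_1$ and those implicit in $\lesssim$ are universal.

\begin{lem}\label{lem:ridge}
For every large enough real $N$, there are $V\in\mathcal C^\infty(\R^2)$, $\psi\in\mathcal C_c^\infty(\R^2\setminus\{0\})$ and $x_*\in\R^2$ with the following properties.
\begin{enumerate}
\item $V=|x|^2/2$ near the origin, and $V$ is a positive definite quadratic form outside a compact set.
\item The field $\bar b=-\na V+\psi\na^\perp V$ satisfies $x\cdot\bar b(x)\le-|x|^2$ and $|\na\bar b|\le C_1N^{12}$ on $\R^2$.
\item $V(x_*)=1/2$ and $0<|\na V(x_*)|\le N^{1-cN^{12}}$.
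\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: construction.} Set
\[
r=|x|\,,\qquad u=\tfrac12(x_1^2+N^2x_2^2)\,,\qquad\delta=N^{-9}\,,\qquad w=\frac{u-1/2}\delta\,.
\]
Let $g(w)=w\exp(-w^2/(1-w^2))$ for $|w|<1$, and $g=0$ elsewhere. This function is smooth and odd. On $[-1,1]$ it satisfies $|g|\le|w|$, $|g''|\lesssim|w|$ and $g'\le e^{-w^2}\le1-w^2/2$.

By dilating a fixed bump function, choose a smooth $\zeta\ge0$, supported in $[\ln(4/N),\ln(1/4)]$, with $|\zeta'|,|\zeta''|\le1$ and $\max\zeta\ge c\ln N$. Put $\alpha=\exp(-N^{12}\zeta(\ln r))\in(0,1]$. From $\zeta\ge0$ and $|\zeta''|\le1$ we get $(\zeta')^2\le2\zeta$, that is, $(N^{12}\zeta')^2\le2N^{12}\ln(1/\alpha)$. Hence
\begin{equation}\label{eq:alpha}
r|\na\alpha|\le N^{12}\alpha\,,\qquad r|\na\alpha|\lesssim N^6\alpha^{3/4}\,,\qquad r^2|\na^2\alpha|\lesssim N^{12}\alpha^{1/2}\,.
\end{equation}

Fix two smooth cutoffs with values in $[0,1]$. The first one, $\chi$, is nonincreasing, equal to $1$ on $[0,1/8]$ and to $0$ on $[1/5,\infty)$. The second one, $\omega$, is supported in $[1/4,3/4]$ and equal to $1$ on $[3/8,5/8]$. Define
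\begin{gather*}
V=u-\delta(1-\alpha)g(w)-\tfrac12(N^2-1)x_2^2\,\chi(u)\,,\\
q=1-(1-\alpha)g'(w)\,,\qquad\psi_0=4x_1x_2\,\omega(u)\,,\qquad\psi=\psi_0/q\,.
\end{gather*}
Since $q\ge\alpha>0$, the function $\psi$ is smooth. The first property is clear. On $\{u\ge1/5\}$ we have $\na V=q\na u+\delta g\na\alpha$, where $g$ stands for $g(w)$, so that
\begin{equation}\label{eq:four}
\bar b=-q\na u+\psi_0\na^\perp u-\delta g\na\alpha+\delta\psi_0\frac gq\na^\perp\alpha\,.
\end{equation}
The ellipse $\{u=1/2\}$ meets every centered circle of radius in $[1/N,1]$. Choose $x_*$ on it with $\zeta(\ln|x_*|)=\max\zeta$. At this point $V=1/2$, $\na V=\alpha\na u$ and $0<|\na u|\le N$, which gives the third property.

It remains to check the second property. Let $\Omega=\{|w|\le1,\ 4/N\le r\le1/4\}$. On $\{u\le1\}$ we will use
\begin{equation}\label{eq:basic}
|x_2|\lesssim1/N\,,\quad|\na u|\lesssim N\,,\quad|\na^2u|\le N^2\,,\quad|\psi_0|\lesssim r/N\,,\quad|\na\psi_0|\lesssim1\,.
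\end{equation}

\emph{Step 2: outside $\Omega$.} On $\{u\le1/5\}$ we have $\bar b=-\na V$ and $V=\frac12r^2+\frac12(N^2-1)x_2^2(1-\chi(u))$. The second term is nondecreasing along rays, so $x\cdot\bar b\le-r^2$. Also $|\na^2V|\lesssim N^2$ by \eqref{eq:basic}.

On $\{u\ge1/5\}\setminus\Omega$ we have $\bar b=-\na u+\psi_0\na^\perp u$, and again $|\na\bar b|\lesssim N^2$. Moreover $x\cdot\na u\ge r^2$ and
\begin{equation}\label{eq:current}
x\cdot\psi_0\na^\perp u=-4(N^2-1)x_1^2x_2^2\,\omega(u)\le0\,,
\end{equation}
so that $x\cdot\bar b\le-r^2$.

\emph{Step 3: the radial component on $\Omega$.} Here $\omega(u)=1$, and $N^2x_2^2=2u-x_1^2$ lies between $15/16-2\delta$ and $1+2\delta$. As $r\ge4/N$, for large $N$ we get $(N^2-1)x_2^2\ge0.9$ and $x_1^2\ge0.9\,r^2$. So the quantity \eqref{eq:current} is at most $-3r^2$.

Consider the other three terms of \eqref{eq:four}. The scalar product of $-q\na u$ with $x$ is negative. The last term is orthogonal to $x$, because $\alpha$ is radial. Finally, by \eqref{eq:alpha}, $|x\cdot\delta g\na\alpha|\lesssim N^{-3}$, so this term is smaller than $r^2$ for large $N$. Thus $x\cdot\bar b\le-r^2$.

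\emph{Step 4: the derivative on $\Omega$.} We have
\[
q\ge\alpha+(1-\alpha)\frac{w^2}2\ge\max\Bigl(\alpha,\frac{w^2}2\Bigr)\,,\qquad q\lesssim1\,,\qquad|\na q|\lesssim|\na\alpha|+|w||\na w|\,.
\]
Also $|\na w|\lesssim N^{10}$ and, by \eqref{eq:alpha}, $|\na\alpha|\lesssim N^7\alpha^{3/4}$ and $|\na^2\alpha|\lesssim N^{14}\alpha^{1/2}$. The derivatives of the first three terms of \eqref{eq:four} are therefore $O(N^{11})$, $O(N)$ and $O(N^8)$.

For the last term, $|g|\le|w|\le\sqrt{2q}$ gives
\[
\Bigl|\frac gq\Bigr|\lesssim\alpha^{-1/2}\,,\qquad\Bigl|\na\frac gq\Bigr|\lesssim\frac{|\na w|}\alpha+\frac{|\na\alpha|}{\alpha^{3/2}}\,.
\]
Since $\delta\na w=\na u$, the derivative of this term is at most a constant times
\[
|\psi_0||\na u|\frac{|\na\alpha|}\alpha+\delta\,\frac{|\na\alpha|^2}{\alpha^{3/2}}+\delta\,\frac{|\na\alpha|+|\na^2\alpha|}{\alpha^{1/2}}\lesssim N^{12}+N^5\,.
\]
For the first summand we used $|\psi_0||\na u|\lesssim r$ and the first bound of \eqref{eq:alpha}.
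\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}, part 3, when $M_0<2\lambda L$]
Choose $N$ with $2C_1N^{12}=L$, and take $V$, $\psi$, $\bar b$ and $x_*$ from Lemma~\ref{lem:ridge}. For $\varepsilon>0$, set
\[
V_\varepsilon(y)=\varepsilon^{-2}V(\varepsilon y)\,,\qquad\psi_\varepsilon(y)=\psi(\varepsilon y)\,,\qquad b=-\na V_\varepsilon+\psi_\varepsilon\na^\perp V_\varepsilon-\na^\perp\psi_\varepsilon\,.
\]
Equivalently, $b(y)=\varepsilon^{-1}\bar b(\varepsilon y)-\varepsilon(\na^\perp\psi)(\varepsilon y)$. So $b$ is $L$-Lipschitz for small $\varepsilon$. The current
\[
(b+\na V_\varepsilon)e^{-V_\varepsilon}=-\na^\perp\bigl(\psi_\varepsilon e^{-V_\varepsilon}\bigr)
\]
is divergence-free, so the invariant measure is $\mu\propto e^{-V_\varepsilon}$.

By the second property of the lemma, $y\cdot b_1(y)\le\sup_x|x\cdot\na^\perp\psi(x)|$. Hence $\varphi$ is bounded above, uniformly for small $\varepsilon$. By the first property, $b_1$ vanishes on a ball whose radius tends to infinity as $\varepsilon\to0$. Therefore $\ln\mu_0(e^{\lambda\varphi_+})\to0$, and this quantity is at most $M_0$ for small $\varepsilon$.

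Now let $\nu$ be the Gaussian law with mean $x_*/\varepsilon$ and identity covariance. Since $\int e^{-V_\varepsilon}\ge1$ for small $\varepsilon$,
\[
\liminf_{\varepsilon\to0}\varepsilon^2\cH(\nu|\mu)\ge V(x_*)=\frac12\,,\qquad\lim_{\varepsilon\to0}\varepsilon^2\mathcal I(\nu|\mu)=|\na V(x_*)|^2\,.
\]
By \eqref{eq:HI}, $\CLS\ge\frac12N^{2cN^{12}-2}$ for small $\varepsilon$. For large $L$ this is at least $L^{c'L}$, with $c'>0$ universal. As $L\ge(M_0+L)/(2\lambda+1)$, the proof is complete.
\end{proof}

\appendix

\section{Harnack inequality for kinetic diffusions}\label{sec:harnack}

The following estimate is due to Guillin and Wang \cite{GW}. We include the short proof to show that the constant is dimension-free.

\begin{lem}\label{lem:harnack}
If $F$ is $L_F$-Lipschitz, the semigroup of \eqref{eq:kinetic} satisfies \eqref{eq:harnack} on $\R^{2d}$ with $\Lambda=C(1+\gamma+L_F)^2/\gamma$, where $C$ is universal.
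\end{lem}

\begin{proof}
Fix $z,z'\in\R^{2d}$. Let $\xi:[0,1]\to\R^d$ be the cubic polynomial with $(\xi_0,\dot\xi_0)=z-z'$ and $\xi_1=\dot\xi_1=0$. Then $|\xi|+|\dot\xi|+|\ddot\xi|\le C|z-z'|$. Let $Z$ solve \eqref{eq:kinetic} from $z'$, and put $Y=Z+(\xi,\dot\xi)$, so that $Y_0=z$ and $Y_1=Z_1$. The process $Y$ solves \eqref{eq:kinetic} with $\dd B_t$ replaced by $\dd B_t+h_t\dd t$, where
\[
h_t=\frac{\ddot\xi_t+\gamma\dot\xi_t+F(Z_t)-F(Y_t)}{\sqrt{2\gamma}}\,,\qquad|h_t|^2\le\Lambda|z-z'|^2\,.
\]
Let $\mathcal R=\exp\bigl(-\int_0^1h_t\cdot\dd B_t-\frac12\int_0^1|h_t|^2\dd t\bigr)$. Girsanov's theorem gives $P_1f(z)=\mathbb E[\mathcal Rf(Z_1)]$. Since $\mathbb E[\mathcal R^2]\le e^{\Lambda|z-z'|^2}$, the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\end{document}
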